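# Tracking the MLE of an ergodic diffusion with finite memory: the optimal rate is 1/t

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kutoyants' multi-step MLE-process needs a known horizon $T$, a learning interval $[0,T^\delta]$ and a preliminary estimator, and is shown to be first-order equivalent to the maximum likelihood estimator (MLE). We construct a multi-step process that needs none of the three and stores a fixed number of real variables. If the drift has two derivatives in the parameter, its distance to the exact MLE is $O(t^{-1}\log t)$ in every $L^p$. With three derivatives the distance is $O(t^{-1})$, and the constant can be made arbitrarily small. With four, the mean square error is $I^{-1}/t+O(t^{-2})$. We also prove a converse: either the MLE itself has finite memory, or no estimator with regular finite memory is within $o(t^{-1})$ of it at all parameter values.

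## 1. Introduction

We observe the stationary ergodic diffusion
$$dX_t=S(\theta,X_t)\,dt+\sigma(X_t)\,dW_t,\qquad \theta\in\Theta\subset\mathbb R^d,$$
and want to estimate $\theta$ at every time $t$. In general, computing the MLE $\hat\theta_t$ requires storing the whole path and solving a new optimization problem for each $t$.

### Known results

Kutoyants [1, Theorems 1 and 2] fixes a horizon $T$ and assumes a preliminary estimator based on $[0,T^\delta]$. He applies one scoring step of Le Cam's type [2] if $\delta>1/2$, and two if $1/4<\delta\le1/2$. The resulting process is uniformly consistent on $[T^\delta,T]$. For each $\tau_*>0$ it is asymptotically efficient and satisfies a functional central limit theorem on $[\tau_*T,T]$. The accuracy established relative to the MLE is $o(T^{-1/2})$, and the two-step version revisits the past path. Extensions to other models, such as [3, 4], keep the learning interval.

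For diffusions, Levanony, Shwartz and Zeitouni [5] give an algorithm that converges rapidly to the MLE, but it is infinite-dimensional in general. Continuous-time stochastic gradient descent is finite-dimensional. Sirignano and Spiliopoulos [6] prove its $L^p$ rate $t^{-1/2}$ under strong convexity, and a central limit theorem when the limiting contrast has a single critical point. Bourguin, Dhama and Spiliopoulos [7] quantify the normal approximation.

The sharpest comparable results I know concern other models and use other assumptions:

* Gerencsér [8] bounds the distance between recursive and off-line ARMA estimators by $O(n^{-1}\log n)$.
* For i.i.d. strongly convex problems, the first-order method ROOT-SGD [9] has the efficient mean square error up to $O(n^{-3/2})$.
* Li and Song [10] study higher-order tracking when the batch objective is already a function of a running sufficient statistic.

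### What is new

1. The conclusions of [1] hold on the whole time axis, with fixed memory and without a horizon, a learning interval or a preliminary estimator. The likelihood need not be concave.
2. The distance to the MLE improves from $o(t^{-1/2})$ to $O(t^{-1}\log t)$, and to $O(t^{-1})$ with one more derivative. With a further derivative, the risk is within $O(t^{-2})$ of the Cramér–Rao bound (Theorem 1).
3. The rate $t^{-1}$ is optimal for regular finite-memory estimators, except in an explicit class of models where the error can be zero (Theorem 2).

The construction combines two known devices. One is Taylor expansion around past estimates, as in renewable estimation [11]. The other is global polynomial approximation of the likelihood, as in [12]. We apply the first device to the *error* of the second, which produces a small parameter and makes the scheme globally stable. The converse rests on a Pitman–Koopman–Darmois theorem on path space, in the spirit of Hipp [13].

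## 2. Results

### 2.1 Assumptions and notation

Let $\Theta$ be bounded, open and convex, with closure $K$, and let $\Pi$ be the projection onto $K$. The true parameter is $\theta$, and $\vartheta$ is a variable. Dots, $\partial^j$ and $\nabla$ denote derivatives in $\vartheta$. Put $b=S/\sigma$. The invariant law $\mu_\vartheta$ has density
$$f(\vartheta,x)\propto\sigma(x)^{-2}\exp\Big(2\int_0^x S(\vartheta,y)\sigma(y)^{-2}dy\Big).$$
The Fisher information is $I(\vartheta)=\mu_\vartheta\big(\dot b(\vartheta,\cdot)\dot b(\vartheta,\cdot)^\top\big)$, and we write $I=I(\theta)$. Fix an integer $m\ge2$ and assume:

* **(R1)** $\sigma>0$. The functions $\sigma^{\pm1}$ and $\partial^jS$, $0\le j\le m$, are continuous on $K\times\mathbb R$ and have polynomial majorants in $x$, uniformly in $\vartheta$.
* **(R2)** $\limsup_{|x|\to\infty}\sup_\vartheta \operatorname{sgn}(x)S(\vartheta,x)/\sigma(x)^2<0$.
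* **(R3)** $I(\cdot)$ is uniformly positive definite, and for every $\nu>0$,
$$\inf_{|\vartheta-\theta|>\nu}\mu_\theta\big((b(\vartheta,\cdot)-b(\theta,\cdot))^2\big)>0,$$
where the infimum is over both $\theta$ and $\vartheta$.

For $m=2$ these are the conditions of [1], together with continuity up to the boundary and the convexity used implicitly in the Taylor formulas there.

Write $b_s(\vartheta)=b(\vartheta,X_s)$. The log-likelihood and the score at $\theta$ are
$$\ell_t(\vartheta)=\int_0^t b_s(\vartheta)\frac{dX_s}{\sigma(X_s)}-\frac12\int_0^t b_s(\vartheta)^2ds,\qquad M_t=\int_0^t\dot b_s(\theta)\,dW_s .$$
The MLE $\hat\theta_t$ is the lexicographically smallest maximizer of $\ell_t$ on $K$.

Let $\|\cdot\|_p$ be the norm of $L^p(P_\theta)$. We write $U_t=\mathcal O(c_t)$ if, for every compact $A\subset\Theta$ and every $p<\infty$,
$$\sup_{\theta\in A}\Big\|\sup_{T\le t\le 2T}|U_t|\Big\|_p\le C\,c_T\qquad\text{for all }T\ge1.$$
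By Hölder's inequality such bounds can be multiplied.

### 2.2 The estimator

Fix a weight $w(x)=c(1+x^2)^q$ such that $|\partial^jb(\vartheta,x)|\le w(x)/(1+|x|)$ for $j\le m$. For $\varepsilon\le1$, an **$\varepsilon$-approximant** is a polynomial $Q(\vartheta,x)$ in $\vartheta$, whose coefficients are smooth, polynomially bounded functions of $x$, such that
$$|\partial^m(b-Q)(\vartheta,x)|\le\varepsilon w(x)\quad\text{on }K\times\mathbb R .$$
Thus $Q=0$ is a 1-approximant. Approximants exist for every $\varepsilon>0$ (Lemma 1).

An **anchor** is a $K$-valued process $a_t$ that is progressively measurable for the observed filtration. Let $\mathcal T_a$ denote the Taylor polynomial in $\vartheta$ of degree $m-1$ at $a$. Define
$$\beta_s(\vartheta)=\big(Q+\mathcal T_{a_s}[b-Q]\big)(\vartheta,X_s),\qquad
L_t(\vartheta)=\int_0^t\beta_s(\vartheta)\frac{dX_s}{\sigma(X_s)}-\frac12\int_0^t\beta_s(\vartheta)^2ds .$$
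The function $L_t$ is a polynomial of fixed degree. Its coefficients are running integrals whose integrands depend only on $(a_s,X_s)$.

The estimator consists of three explicit scoring steps:
$$\theta_t^{(0)}=a_t,\qquad \theta_t^{(j+1)}=\Pi\Big(\theta^{(j)}_t+t^{-1}I(a_t)^{-1}\nabla L_t(\theta_t^{(j)})\Big),\qquad \theta^\star_t=\theta_t^{(3)}. \tag{1}$$
We set $\theta_0^\star=a_0$. The only property required of the anchor is
$$a_t-\theta=\mathcal O(t^{-1/2}). \tag{A}$$

The scheme can generate its own anchor. The **self-starting anchor** is an arbitrary fixed point of $K$ on $[0,1)$. On $[2^k,2^{k+1})$, $k\ge0$, it equals $\alpha_k$, where $\alpha_k$ is any Borel function of the coefficients of $L_{2^k}$ such that
$$L_{2^k}(\alpha_k)\ge\max_KL_{2^k}-1 .$$
One then stores only the anchor and the coefficients of $L_t$. The only optimizations up to time $t\geq1$ are at most $1+\log_2t$ rough maximizations of a polynomial of fixed degree.

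**Proposition 1.** *There is $\varepsilon_0>0$, depending only on the model, $m$ and $w$, such that for $\varepsilon\le\varepsilon_0$ the self-starting anchor satisfies (A), with constants independent of $Q$.*

### 2.3 Upper bounds

**Theorem 1.** *Assume (R1)–(R3). Let $Q$ be an $\varepsilon$-approximant and let the anchor satisfy (A).*

*(i) If $m\ge2$, then*
$$\theta_t^\star-\hat\theta_t=\mathcal O\Big(\frac{\log 2t}{t}\Big),\qquad \theta^\star_t-\theta=\frac{I^{-1}M_t}{t}+\mathcal O\Big(\frac{\log 2t}{t}\Big).$$

*(ii) If $m\ge3$, there is a random vector $\Xi$ with $\|\Xi\|_p\le C\varepsilon$ such that*
$$\theta^\star_t-\hat\theta_t=\frac{\Xi}{t}+\mathcal O\big(t^{-3/2}\log 2t\big).$$
*In particular, $t(\theta_t^\star-\hat\theta_t)\to\Xi$ almost surely and in every $L^p$.*

*(iii) If $m\ge4$, let $R^\star_t=E_\theta(\theta^\star_t-\theta)(\theta_t^\star-\theta)^\top$, and let $\hat R_t$ be the same matrix for the MLE. Then, for $t\ge1$,*
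$$|R_t^\star-t^{-1}I^{-1}|\le Ct^{-2},\qquad |R^\star_t-\hat R_t|\le C(\varepsilon t^{-2}+t^{-5/2}).$$

*All bounds are uniform for $\theta$ in compact subsets of $\Theta$. For $m\ge3$, the constants depend on $Q$ and the anchor only through the constants in (A).*

For the self-starting scheme, the constants in (ii) and (iii) are therefore independent of $\varepsilon$. The asymptotic loss in (iii) has the size of the change in $I^{-1}/t$ caused by discarding $O(\varepsilon)$ units of observation time. The memory depends on $\varepsilon$ and on the model, but not on $t$.

The following corollary gives the three conclusions of [1, Theorem 1], with $[T^\delta,T]$ replaced by a half-line and with $\tau_*=0$.

**Corollary.** *In the setting of Theorem 1, with $m\ge2$:*

1. *$\|\sup_{t\ge T}|\theta_t^\star-\theta|\|_p\le CT^{-1/2}$ for all $T\ge1$, uniformly on compacts.*
2. *The process $\eta_T(\tau)=\tau\sqrt T\,I^{1/2}(\theta^\star_{\tau T}-\theta)$ converges in distribution, for the uniform norm on $[0,1]$, to a standard Wiener process.*
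3. *For all $p>0$, $E_\theta|\sqrt t\,I^{1/2}(\theta_t^\star-\theta)|^p\to E|\mathcal N(0,\mathrm{Id})|^p$ uniformly on compacts. Hence $\theta^\star$ is asymptotically efficient in the sense of [1].*

### 2.4 The converse

For the converse we also assume:

* **(R4)** $m\ge3$. The functions $\sigma,S,\dot S$ have two $x$-derivatives that are continuous on $K\times\mathbb R$. The map $\Lambda(x)=\int_0^xdy/\sigma(y)$ is onto $\mathbb R$.

Put
$$V=\tfrac12\big[\sigma^2\,\partial_x(S/\sigma^2)+S^2/\sigma^2\big],$$
and for $E\subset\Theta$ define a space of functions of $x$ by
$$\mathcal V(E)=\operatorname{span}\{\partial_x\partial_{\vartheta_i}V(\vartheta,\cdot):\ \vartheta\in E,\ 1\le i\le d\}.$$

Fix $t_0>0$. The process $Y=\Lambda(X)$ is non-explosive, with unit diffusion coefficient and continuous drift. By Girsanov's theorem, its law on $C[0,t_0]$ under any $P_\theta$ is equivalent to $\mathbb W$, the law of Brownian motion with a standard normal starting point.

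Call an $\mathbb R^N$-valued Borel statistic $Z=\Phi(Y|_{[0,t_0]})$ **regular** if it has the following property. For all $h_1,\dots,h_n\in C_c^\infty(0,t_0)$ and $\mathbb W$-almost every $y$, the map
$$u\mapsto\Phi\Big(y+\sum_j u_jh_j\Big)$$
belongs to $W^{1,N+1}_{\rm loc}(\mathbb R^n;\mathbb R^N)$.

Locally Lipschitz functionals are regular. So are functionals in the Malliavin–Sobolev space $\mathbb D^{1,N+1}$ (see [14, Chapter 5]). Some regularity is unavoidable, because a Borel map can encode an entire path in one real number.

An estimator-process $\bar\theta$ has **memory $N$ at time $t_0$** if, for some regular $Z\in\mathbb R^N$, every $\bar\theta_t$ with $t\ge t_0$ is measurable with respect to
$$\mathcal G=\sigma(Z,\,X_0,\,X_s:s\ge t_0).$$
Memory and computation after $t_0$ are unrestricted.

**Theorem 2.** *Assume (R1)–(R4).*

*(i) Let $\bar\theta$ have memory $N$ at some time $t_0>0$. Let $\mathcal E$ be the set of $\theta\in\Theta$ for which $t(\bar\theta_t-\hat\theta_t)\to0$ in $P_\theta$-probability along some sequence $t\to\infty$. Then*
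$$\dim\mathcal V(\mathcal E)\le N .$$
*In particular, if $\dim\mathcal V(\Theta)>N$, then on a nonempty open set of parameters*
$$\liminf_{t\to\infty}E_\theta\min\{1,\ t|\bar\theta_t-\hat\theta_t|\}>0 .$$

*(ii) If $n=\dim\mathcal V(\Theta)<\infty$, then $\hat\theta_t$ is a function of $t$, $X_0$, $X_t$ and $n$ running integrals. It has memory $n$ at every time.*

Our self-starting estimator has finite memory at time 1 in this sense. Indeed, take for $Z$ the coefficients of $L_1$. The anchor is constant on $[0,1)$, so by Itô's formula each coefficient has the form $g_0(X_1)-g_0(X_0)+\int_0^1g_1(X_s)ds$ with $g_0,g_1\in C^1$. This is a locally Lipschitz functional.

Consequently, when $\dim\mathcal V(\Theta)=\infty$, the optimal tracking rate is exactly $1/t$. The constant can be made arbitrarily small, but it cannot be made zero at all parameter values.

### 2.5 Example

Let $dX_t=-\tanh(X_t-\theta)dt+dW_t$, with $\Theta$ a bounded interval. Here $f=\frac12\operatorname{sech}^2(x-\theta)$ and $I=8/15$.

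Take $m=4$ and $Q=0$. Let $a_t$ be constant for $t<1$ and equal to $\Pi(t^{-1}\int_0^tX_sds)$ for $t\ge1$. This anchor satisfies (A) by Lemma 2 below. The polynomial $L_t$ has degree at most six, and its constant term is irrelevant. So seven running integrals, with no optimization, give all the conclusions of Theorem 1 with $\varepsilon=1$.

On the other hand, $V=\frac12-\operatorname{sech}^2(x-\vartheta)$. Distinct translates of $(\operatorname{sech}^2)''$ are linearly independent, as the Fourier transform shows. Hence an estimator with memory $N$ can be within $o(1/t)$ of the MLE at no more than $N$ parameter values.

## 3. Preliminaries

By (R1) and (R2), $f(\vartheta,x)\le Ce^{-\gamma|x|}$ for some $\gamma>0$, and $\nabla\log f$ has a polynomial majorant. Hence $X_s$ has all moments, uniformly in $\theta$, and $I(\cdot)^{\pm1}$ are Lipschitz on $K$. There is also $\kappa>0$ such that
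$$\mu_\theta\big((b(\vartheta,\cdot)-b(\theta,\cdot))^2\big)\ge\kappa|\vartheta-\theta|^2\qquad(\theta\in\Theta,\ \vartheta\in K). \tag{2}$$
For small $|\vartheta-\theta|$ this follows from Taylor's formula and the nondegeneracy of $I$. For the remaining $\vartheta$ it follows from (R3) and the boundedness of $K$.

We use repeatedly the following consequence of the Burkholder–Davis–Gundy and Minkowski inequalities, valid for $p\ge2$:
$$\Big\|\sup_{t\le T}\Big|\int_0^tg_sdW_s+\int_0^th_sds\Big|\Big\|_p\le C_p\Big(\int_0^T\|g_s\|_p^2ds\Big)^{1/2}+\int_0^T\|h_s\|_pds. \tag{3}$$

**Lemma 1.** *An $\varepsilon$-approximant exists for every $\varepsilon>0$.*

*Proof.* Polynomials are dense in $C^m(K)$: dilate about an interior point and apply the $C^m$ Weierstrass theorem. The map $x\mapsto b(\cdot,x)$ is continuous into $C^m(K)$. So we can cover $[-1/\varepsilon,1/\varepsilon]$ by finitely many open intervals $J_i$, with polynomials $P_i$ such that $|\partial^m(b(\cdot,x)-P_i)|\le\varepsilon w(x)$ for $x\in J_i$.

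Choose nonnegative $\chi_i\in C_c^\infty(J_i)$ whose sum is at most 1 and equals 1 on $[-1/\varepsilon,1/\varepsilon]$. Put $Q=\sum_i\chi_i(x)P_i(\vartheta)$. Then
$$b-Q=\sum_i\chi_i(b-P_i)+\Big(1-\sum_i\chi_i\Big)b,$$
and $|\partial^mb|\le\varepsilon w$ for $|x|\ge1/\varepsilon$. ∎

Put $r_s=\beta_s-b_s$. Taylor's formula gives, for $0\le j\le m$,
$$|\partial^jr_s(\vartheta)|\le\varepsilon w(X_s)|\vartheta-a_s|^{m-j},\qquad|\partial^j\beta_s(\vartheta)|\le Cw(X_s), \tag{4}$$
with $C$ independent of $Q$.

The next lemma is the standard Poisson-equation argument; compare [1].

**Lemma 2.** *Let $h$ be continuous with $|h(x)|\le H(1+|x|)^k$, and put $\bar h=h-\mu_\theta(h)$. Then*
$$\int_0^t\bar h(X_s)ds=u(X_t)-u(X_0)-\int_0^t(\sigma u')(X_s)dW_s, \tag{5}$$
*where $|u|$ and $|u'|$ are bounded by $H$ times a polynomial depending only on $k$ and the model. Moreover, for $T\ge1$,*
$$\Big\|\sup_{t\le T}\Big|\int_0^t\bar h(X_s)ds\Big|\Big\|_p\le C_{p,k}H\sqrt T. \tag{6}$$

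*Proof.* Put $u(0)=0$ and $u'=2(\sigma^2f)^{-1}\int_{-\infty}^x\bar hf\,dy$. Then $\frac12\sigma^2u''+Su'=\bar h$, and (5) is Itô's formula. Since $\int\bar hf\,dy=0$, condition (R2) gives, for large $x$,
$$|u'(x)|\le2\int_x^\infty|\bar h(y)|\sigma(y)^{-2}e^{-\gamma(y-x)}dy .$$
The same argument applies near $-\infty$. This proves the polynomial bounds.

For (6) we may take $p\ge2$. Apply (5) at integer times and bound the martingale by (3). The remaining terms are $\max_{n\le T}|u(X_n)|$ and $\max_{n\le T}\int_n^{n+1}|\bar h(X_s)|ds$. By stationarity their $L^p$ norms are at most $CHT^{1/p}$. ∎

For a process $F$, write $\|F\|_{p,T}=\|\sup_{t\le2T}|F_t|\|_p$.

**Lemma 3.** *Let $F_t(\vartheta)$ be a random field, continuous in $t$.*

*(a) Let $K'\subset K$ be closed and convex, contain $\theta$, and have diameter at most $R$. Suppose $p>d$ and $\|F(\vartheta)-F(\vartheta')\|_{p,T}\le B|\vartheta-\vartheta'|$ on $K'$. Then $F$ has a continuous version there, and*
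$$\Big\|\sup_{\vartheta\in K'}|F(\vartheta)-F(\theta)|\Big\|_{p,T}\le C_{p,d}BR .$$

*(b) Suppose that, for some fixed $k$, all $p>d$ and all $R,T\ge1$, the hypothesis of (a) holds on $\{\vartheta\in K:|\vartheta-\theta|\le R/\sqrt T\}$ with $B=C_pR^kB_T$. Then for any random radius $\rho_t=\mathcal O(t^{-1/2})$,*
$$\sup_{\vartheta\in K,\ |\vartheta-\theta|\le\rho_t}|F_t(\vartheta)-F_t(\theta)|=\mathcal O(B_t/\sqrt t).$$

*Proof.* (a) Compose $F$ with the projection onto $K'$, rescale a cube of side $2R$ to the unit cube, and apply Kolmogorov's continuity theorem for $C[0,2T]$-valued fields.

(b) Let $\rho=\sqrt T\sup_{T\le t\le2T}\rho_t$, and split according to the events $\{R-1\le\rho<R\}$, $R=1,2,\dots$. By (a) and the Cauchy–Schwarz inequality, the $L^p$ norm in question is at most
$$CB_TT^{-1/2}\sum_{R\ge1}R^{k+1}P_\theta(\rho\ge R-1)^{1/(2p)}.$$
The sum is bounded, because every moment of $\rho$ is bounded uniformly in $T$. ∎

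By (3) and Lemma 3(a), the fields $\int_0^t\partial^jb_s(\vartheta)dW_s$, $j\le m-1$, have continuous versions. By the stochastic Fubini theorem, each is the derivative of the preceding one. Thus $\ell_t\in C^{m-1}(K)$, it may be differentiated under the integral sign, and $\sup_K|\nabla\ell_t|=\mathcal O(t)$.

## 4. Global stability

In this section $c,c',\dots$ depend only on the model, $m$ and $w$. In particular they do not depend on $p$, so a single $\varepsilon_0$ will serve for all moments.

**Lemma 4.** *There are $c,\varepsilon_1>0$ with the following property. Let $\varepsilon\le\varepsilon_1$ and let $a$ be any anchor, not necessarily satisfying (A). Then for $t\ge1$, every $\vartheta\in K$ with $L_t(\vartheta)\ge L_t(\theta)-1$ satisfies*
$$t|\vartheta-\theta|\le c\varepsilon\int_0^tw(X_s)^2|a_s-\theta|\,ds+\zeta_t, \tag{7}$$
*where $\zeta_t=\mathcal O(\sqrt t)$ does not depend on $\vartheta$, and its constants do not depend on $Q$ or $a$. Also, $\hat\theta_t-\theta=\mathcal O(t^{-1/2})$.*

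*Proof.* Put $\delta=\vartheta-\theta$ and $z_s=\beta_s(\vartheta)-\beta_s(\theta)$. Since $dX_s/\sigma(X_s)=b_s(\theta)ds+dW_s$,
$$L_t(\vartheta)-L_t(\theta)=\int_0^tz_sdW_s-\int_0^tz_sr_s(\theta)ds-\frac12\int_0^tz_s^2ds .$$

The first term is at most $|\delta|\sup_K|\int_0^t\dot\beta_sdW_s|$. This is $|\delta|\,\mathcal O(\sqrt t)$ by (3), (4) and Lemma 3(a).

By (4) and the boundedness of $K$, the second term is at most $c'\varepsilon|\delta|\int_0^tw(X_s)^2|a_s-\theta|ds$.

For the third term, put $g(\vartheta,x)=\int_0^1\dot b(\theta+v\delta,x)dv$. By (4),
$$|z_s-\delta^\top g(\vartheta,X_s)|=|r_s(\vartheta)-r_s(\theta)|\le c'\varepsilon w(X_s)|\delta| .$$
The matrix $gg^\top$ is Lipschitz in $\vartheta$, with a polynomially bounded constant. So (6) and Lemma 3(a) give
$$\sup_{\vartheta\in K}\Big|\int_0^tgg^\top(\vartheta,X_s)ds-t\mu_\theta\big(gg^\top(\vartheta,\cdot)\big)\Big|=\mathcal O(\sqrt t).$$
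Now use $(x+y)^2\ge x^2/2-y^2$, then (2), then (6) for $w^2$:
$$\int_0^tz_s^2ds\ge|\delta|^2\Big(\frac\kappa2t-(c'\varepsilon)^2\mu_\theta(w^2)\,t-\mathcal O(\sqrt t)\Big).$$

Choose $\varepsilon_1$ such that $(c'\varepsilon_1)^2\sup_\theta\mu_\theta(w^2)\le\kappa/4$. Since $|\delta|$ is bounded, the three estimates give
$$\frac\kappa8t|\delta|^2\le1+|\delta|\Big(\mathcal O(\sqrt t)+c'\varepsilon\int_0^tw(X_s)^2|a_s-\theta|ds\Big).$$
If $|\delta|\ge t^{-1/2}$, divide by $|\delta|$ to obtain (7). Otherwise (7) holds as soon as $\zeta_t\ge\sqrt t$.

The same proof with $\beta=b$ and $r=0$ gives the bound for the MLE. ∎

**Proof of Proposition 1.** Let $e_k=|\alpha_k-\theta|$, so that $e_k\le\operatorname{diam}K$. For $j\ge0$,
$$\int_{2^j}^{2^{j+1}}w(X_s)^2|a_s-\theta|ds\le2^j\mu_\theta(w^2)e_j+\operatorname{diam}K\,\Big|\int_{2^j}^{2^{j+1}}\big(w(X_s)^2-\mu_\theta(w^2)\big)ds\Big| .$$
By (6), the last term has $L^p$ norm at most $C_p2^{j/2}$. The interval $[0,1)$ contributes at most $C_p$ in $L^p$.

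Apply (7) with $t=2^k$ and $\vartheta=\alpha_k$. For $y_k=2^{k/2}\|e_k\|_p$ we obtain
$$y_k\le c''\varepsilon\sum_{j<k}2^{(j-k)/2}y_j+C_p .$$
Choose $\varepsilon_0\le\varepsilon_1$ with $c''\varepsilon_0\le1/6$. Since $\sum_{i\ge1}2^{-i/2}<3$, induction gives $y_k\le2C_p$ for all $k$. An interval $[T,2T]$ meets only two dyadic blocks, so (A) follows. ∎

## 5. Proof of Theorem 1

Call a process $\xi_t$ **localized** if $\xi_t-\theta=\mathcal O(t^{-1/2})$. For such a process,
$$\mathbf 1\{\xi_t\notin\Theta\}\le\big(|\xi_t-\theta|/\operatorname{dist}(\theta,\partial\Theta)\big)^{2k}=\mathcal O(t^{-k})\quad\text{for every }k. \tag{8}$$
Put $\lambda_t=\sqrt t$ if $m=2$, $\lambda_t=\log2t$ if $m=3$, and $\lambda_t=1$ if $m\ge4$.

### Step 1. The difference of the scores

Let $D_t=\nabla L_t-\nabla\ell_t$. Direct computation gives
$$D_t(\vartheta)=\int_0^t\dot r_s(\vartheta)dW_s-\int_0^t\Big[\dot r_s(\vartheta)\big(b_s(\vartheta)-b_s(\theta)\big)+\dot\beta_s(\vartheta)r_s(\vartheta)\Big]ds. \tag{9}$$

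Let $R,T\ge1$, $|\vartheta-\theta|\le R/\sqrt T$ and $s\le2T$. Then $|\vartheta-\theta|\le\sqrt3R(1+s)^{-1/2}$. So (4) and (A) give
$$\|\partial^jr_s(\vartheta)\|_p\le C\varepsilon R^m(1+s)^{-(m-j)/2},\qquad\|b_s(\vartheta)-b_s(\theta)\|_p\le CR(1+s)^{-1/2}. \tag{10}$$

At $\vartheta=\theta$, the two integrands in (9) have $L^p$ norms at most $C\varepsilon(1+s)^{-(m-1)/2}$ and $C\varepsilon(1+s)^{-m/2}$. By (3),
$$D_t(\theta)=\mathcal O(\varepsilon\log2t). \tag{11}$$
If $m\ge3$, both integrals converge as $t\to\infty$. Applying (3) to their tails gives
$$D_t(\theta)=D_\infty+\mathcal O(\varepsilon t^{-1/2}),\qquad\|D_\infty\|_p\le C\varepsilon. \tag{12}$$

By (4) and (10), the $\vartheta$-derivatives of the two integrands in (9) have $L^p$ norms at most
$$C\varepsilon R^m(1+s)^{-(m-2)/2}\quad\text{and}\quad C\varepsilon R^{m+1}(1+s)^{-(m-1)/2}.$$
So by (3), Lemma 3(b) applies with $B_T=\varepsilon\lambda_T$. For every localized $K$-valued $\xi$,
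$$D_t(\xi_t)=D_t(\theta)+\mathcal O(\varepsilon\lambda_tt^{-1/2}). \tag{13}$$

The score $\nabla\ell_t(\hat\theta_t)$ vanishes unless $\hat\theta_t\notin\Theta$. By (8) and the bound $\sup_K|\nabla\ell_t|=\mathcal O(t)$, it is $\mathcal O(t^{-2})$. Hence
$$G_t:=\nabla L_t(\hat\theta_t)=D_t(\theta)+\mathcal O(\varepsilon\lambda_tt^{-1/2}+t^{-2}). \tag{14}$$

### Step 2. Linearization

Put $H_t(\vartheta)=\nabla^2L_t(\vartheta)+tI$. Then
$$H_t(\vartheta)=\int_0^t\ddot\beta_sdW_s-\int_0^t(\dot\beta_s\dot\beta_s^\top-I)ds-\int_0^t\ddot\beta_s\,\big(\beta_s-b_s(\theta)\big)ds,$$
where $\beta_s$ and its derivatives are evaluated at $\vartheta$.

At $\vartheta=\theta$, both $\dot\beta_s\dot\beta_s^\top-\dot b_s\dot b_s^\top$ and $\ddot\beta_sr_s$ have $L^p$ norm at most $C(1+s)^{-1/2}$. So (3) and (6) give $H_t(\theta)=\mathcal O(\sqrt t)$.

The derivatives of $\beta_s$ up to order three have polynomial majorants in $X_s$. For $m\ge3$ these are independent of $Q$, by (4). For $m=2$ we have $\partial^3\beta_s=\partial^3Q(\cdot,X_s)$, and this is the only place where a constant depends on $Q$.

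Thus Lemma 3(b) applies to $H$ with $B_T=T$, and $H_t=\mathcal O(\sqrt t)$ uniformly on any ball about $\theta$ of radius $\mathcal O(t^{-1/2})$. Integrating along a segment, we get, for localized $K$-valued $\xi,\xi'$,
$$\big|\nabla L_t(\xi_t)-\nabla L_t(\xi'_t)+tI(\xi_t-\xi'_t)\big|\le\mathcal O(\sqrt t)\,|\xi_t-\xi_t'|. \tag{15}$$

Take $\xi=\hat\theta$ and $\xi'=\theta$. Since $\nabla L_t(\theta)=M_t+D_t(\theta)$, (14) and (15) give
$$\hat\theta_t-\theta=t^{-1}I^{-1}M_t+\mathcal O(t^{-1}). \tag{16}$$

### Step 3. The scoring steps

Suppose $\theta^{(j)}$ is localized, as it is for $j=0$, and put $\Delta_j=\theta^{(j)}_t-\hat\theta_t$. By (15),
$$\nabla L_t(\theta_t^{(j)})=G_t-tI\Delta_j+\mathcal O(\sqrt t)|\Delta_j| .$$
Also $I(a_t)^{-1}=I^{-1}+\mathcal O(t^{-1/2})$. So the argument of $\Pi$ in (1) equals
$$\hat\theta_t+t^{-1}I^{-1}G_t+\mathcal O(t^{-1/2})\big(|\Delta_j|+|G_t|/t\big).$$
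This process is localized, by (11) and (14). By (8), the projection changes it by $\mathcal O(t^{-2})$.

Therefore $\theta^{(j+1)}$ is localized, and $e_j=\Delta_j-t^{-1}I^{-1}G_t$ satisfies
$$|e_{j+1}|\le\mathcal O(t^{-1/2})\big(|e_j|+|G_t|/t\big)+\mathcal O(t^{-2}),\qquad e_0=\mathcal O(t^{-1/2}).$$
After three steps, $|e_3|\le\mathcal O(t^{-3/2})|G_t|+\mathcal O(t^{-2})$. By (11), (12) and (14), $G_t=\mathcal O(\varepsilon\lambda_t+t^{-2})$ for every $m$. Hence
$$\theta^\star_t-\hat\theta_t=t^{-1}I^{-1}D_t(\theta)+\mathcal O\big(\varepsilon\lambda_tt^{-3/2}+t^{-2}\big). \tag{17}$$

Part (i) follows from (11), (16) and (17). Part (ii) follows from (12) and (17), with $\Xi=I^{-1}D_\infty$. The almost sure convergence follows from the Borel–Cantelli lemma along dyadic blocks.

### Step 4. The risk

Let $m\ge4$. In this step $O(\cdot)$ denotes a bound in every $L^p$ at a fixed time $t\ge1$, uniform on compacts. Put $\delta=\hat\theta_t-\theta$ and $\Delta=\theta^\star_t-\hat\theta_t$.

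*Comparison with the MLE.* By (9), the Itô isometry and the martingale property of $M$,
$$E[M_tD_t(\theta)^\top]=\int_0^tE\big[\dot b_s(\theta)\dot r_s(\theta)^\top\big]ds-\int_0^tE\big[M_s\dot\beta_s(\theta)^\top r_s(\theta)\big]ds .$$
By (10) and $\|M_s\|_2\le C\sqrt s$, both integrands are bounded by $C\varepsilon(1+s)^{-3/2}$. Hence $|E[M_tD_t(\theta)^\top]|\le C\varepsilon$.

Together with (12), (16) and (17), this gives
$$|E\,\delta\Delta^\top|\le C(\varepsilon t^{-2}+t^{-5/2}),\qquad E|\Delta|^2\le C(\varepsilon^2t^{-2}+t^{-4}).$$
Since $R_t^\star-\hat R_t=E(\delta\Delta^\top+\Delta\delta^\top+\Delta\Delta^\top)$, the second inequality of (iii) follows.

*The risk of the MLE.* It remains to prove $\hat R_t=t^{-1}I^{-1}+O(t^{-2})$. This is a standard second-order computation, which we include.

Call a martingale *basic* if it has the form $\int_0^tg(X_s)dW_s$, with $g$ continuous and polynomially bounded uniformly in $\theta$. By Lemma 2,
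$$\nabla^2\ell_t(\theta)=-tI+\widetilde M_t+O(1),\qquad\nabla^3\ell_t(\theta)=t\Gamma+O(\sqrt t).$$
Here the entries of $\widetilde M$ are basic martingales, and $\Gamma$ is a bounded deterministic tensor. By Lemma 3(b) with $B_T=T$, the expansion of $\nabla^3\ell_t$ holds uniformly on the segment from $\theta$ to $\hat\theta_t$.

Taylor's formula for $\nabla\ell_t(\hat\theta_t)=O(t^{-2})$ now gives
$$tI\delta=M_t+\widetilde M_t\delta+\tfrac t2\Gamma[\delta,\delta]+O(t^{-1/2}).$$
Substituting (16) on the right, we obtain
$$\delta=t^{-1}I^{-1}M_t+t^{-2}\mathcal B(M_t,\widetilde M_t)+O(t^{-3/2}), \tag{18}$$
where $\mathcal B$ is a vector of quadratic forms with bounded deterministic coefficients.

Let $M^1,M^2,M^3$ be basic martingales with integrands $g_1,g_2,g_3$. By Itô's formula, the martingale property and $EM^i_t=0$,
$$E[M^1_tM^2_tM_t^3]=\sum_{\rm cyclic}E\Big[M^1_t\int_0^t\big(g_2g_3(X_s)-\mu_\theta(g_2g_3)\big)ds\Big].$$
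This is $O(t)$ by (6). Also $EM_tM_t^\top=tI$ by stationarity. Taking the expected outer square of (18) gives $\hat R_t=t^{-1}I^{-1}+O(t^{-2})$. ∎

**Proof of the Corollary.** By Theorem 1(i), $\theta^\star$ is localized. Summing over the blocks $[2^kT,2^{k+1}T]$ gives assertion 1.

Summing the second bound of Theorem 1(i) over dyadic blocks up to $T$, and using the boundedness of $K$ on $[0,1]$, gives
$$\Big\|\sup_{0\le\tau\le1}\big|\eta_T(\tau)-T^{-1/2}I^{-1/2}M_{\tau T}\big|\Big\|_p\le CT^{-1/2}(\log2T)^2 .$$
By (6), the bracket of the continuous martingale $T^{-1/2}I^{-1/2}M_{\tau T}$ converges in probability to $\tau\,\mathrm{Id}$. This holds along any sequence of true parameters in a compact set. The martingale functional central limit theorem gives assertion 2. Together with the moment bound (3), it also gives assertion 3. ∎

## 6. Proof of Theorem 2

Put $U(\vartheta,x)=\int_0^xS(\vartheta,y)\sigma(y)^{-2}dy$. By Itô's formula,
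$$\ell_t(\vartheta)=U(\vartheta,X_t)-U(\vartheta,X_0)-\int_0^tV(\vartheta,X_s)ds. \tag{19}$$

**Part (ii).** Let $v_1',\dots,v_n'$ be a basis of $\mathcal V(\Theta)$ and fix $\vartheta_0\in\Theta$. Integration along a segment shows that $\partial_x\big(V(\vartheta,\cdot)-V(\vartheta_0,\cdot)\big)\in\mathcal V(\Theta)$. Therefore
$$V(\vartheta,x)=V(\vartheta_0,x)+c_0(\vartheta)+\sum_{j=1}^nc_j(\vartheta)v_j(x).$$
By (19), the function $\ell_t-\ell_t(\vartheta_0)$ is determined by $t$, $X_0$, $X_t$ and the integrals $\int_0^tv_j(X_s)ds$. These integrals are additive in time and are locally Lipschitz functionals of the path. This proves (ii).

For part (i), we first show that accuracy $o(1/t)$ forces the memory to determine the score of the initial segment exactly. We then count how many such scores a regular statistic can determine.

**Lemma 5.** *If $\theta\in\mathcal E$, then $\int_0^{t_0}\dot V(\theta,X_s)ds$ is $P_\theta$-almost surely a Borel function of $(Z,X_0,X_{t_0})$.*

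*Proof.* Let $\hat\theta'_t$ be the MLE based on $[t_0,t]$, that is, the maximizer of $\ell_t-\ell_{t_0}$. Take it constant for $t<t_0$. It is $\mathcal G$-measurable, and it is localized by stationarity and Lemma 4.

With probability tending to one, both $\hat\theta_t$ and $\hat\theta'_t$ lie in $\Theta$. On that event,
$$\nabla\ell_t(\hat\theta_t')-\nabla\ell_t(\hat\theta_t)=\nabla\ell_{t_0}(\hat\theta'_t).$$
The right side tends in probability to $\nabla\ell_{t_0}(\theta)=M_{t_0}$.

Let $L$ be built from any self-starting scheme covered by Proposition 1. Since $m\ge3$, (13) gives $D_t(\hat\theta'_t)-D_t(\hat\theta_t)\to0$ in probability. Hence, by (15),
$$tI(\hat\theta_t-\hat\theta'_t)=M_{t_0}+o_P(1)+O_P(t^{-1/2})\,t|\hat\theta_t-\hat\theta_t'| .$$
It follows that $t(\hat\theta_t-\hat\theta_t')\to I^{-1}M_{t_0}$ in probability.

Since $\theta\in\mathcal E$, we also have $t(\bar\theta_t-\hat\theta'_t)\to I^{-1}M_{t_0}$ in probability along some sequence. The left side is $\mathcal G$-measurable, so $M_{t_0}=E_\theta[M_{t_0}\mid\mathcal G]$ almost surely. By the Markov property,
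$$E_\theta[M_{t_0}\mid\mathcal G]=E_\theta[M_{t_0}\mid Z,X_0,X_{t_0}].$$
Differentiating (19) in $\vartheta$ completes the proof. ∎

The function in Lemma 5 is only measurable, and the identity holds only almost everywhere. So we cannot compare ranks by the chain rule. The next lemma deals with this.

**Lemma 6.** *Let $B\subset\mathbb R^n$ be an open ball and $\varphi\in W^{1,N+1}(B;\mathbb R^N)$. Let $\Psi:B\to\mathbb R^n$ be bounded and $C^1$, with everywhere invertible Jacobian. If $\Psi=g(\varphi)$ almost everywhere for some Borel map $g$, then $n\le N$.*

*Proof.* Suppose $n>N$. Let $k\le N$ be the essential maximum of the rank of $D\varphi$. After relabelling the components, the form
$$\omega=d\varphi_1\wedge\dots\wedge d\varphi_k$$
is nonzero on a set of positive measure. (Take $\omega=1$ if $k=0$.) By the maximality of $k$, $d\varphi_i\wedge\omega=0$ almost everywhere for every $i$.

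Let $\eta$ be a smooth $(n-k-1)$-form with compact support in $B$. For $v\in W^{1,N+1}_{\rm loc}(B)$,
$$\int dv\wedge\omega\wedge\eta=(-1)^{k+1}\int v\,\omega\wedge d\eta. \tag{20}$$
For smooth $v$ and $\varphi$ this is Stokes' formula. The general case follows by mollification and Hölder's inequality, since each side has at most $N+1$ nonsmooth factors.

Take $v=h(\varphi)$ with $h\in C_c^1(\mathbb R^N)$. Then $dv\wedge\omega=0$ by the chain rule, so
$$\int h(\varphi)\,\omega\wedge d\eta=0 .$$
Thus the image under $\varphi$ of the finite signed measure $\omega\wedge d\eta$ is zero. The last identity therefore holds for all bounded Borel $h$.

Since $\Psi$ is bounded, we may take $g$ bounded. Applying (20) with $v=\Psi_i=g_i(\varphi)$ gives $\int d\Psi_i\wedge\omega\wedge\eta=0$ for every $\eta$. So $d\Psi_i\wedge\omega=0$ almost everywhere, for every $i$.

At each point the $d\Psi_i$ form a basis of the 1-forms. Since $k<n$, this forces $\omega=0$ almost everywhere, which is a contradiction. ∎

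**Part (i).** Choose $\theta_1,\dots,\theta_n\in\mathcal E$, not necessarily distinct, and indices $i_1,\dots,i_n$ such that the functions $\partial_x\partial_{\vartheta_{i_k}}V(\theta_k,\cdot)$ are linearly independent. We must show that $n\le N$.

Put $v_k=\partial_{\vartheta_{i_k}}V(\theta_k,\cdot)\circ\Lambda^{-1}$. These are $C^1$ functions with linearly independent derivatives. Define
$$F(y)=\Big(\int_0^{t_0}v_k(y_s)ds\Big)_{k\le n},\qquad y\in C[0,t_0].$$
By Lemma 5 and the equivalence of all the laws to $\mathbb W$, there is a Borel map $g$ such that
$$F(y)=g\big(\Phi(y),y_0,y_{t_0}\big)\quad\text{for }\mathbb W\text{-almost every }y. \tag{21}$$

By linear independence there are points $x_1,\dots,x_n$ with $\det(v_k'(x_j))\ne0$. Choose intervals $J_1,\dots,J_n$ with disjoint closures in $(0,t_0)$, and functions $h_j\in C_c^\infty(J_j)$ with $\int h_j=1$. Let $y^*$ be a continuous path equal to $x_j$ on $J_j$.

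The Jacobian at $u=0$ of the $C^1$ map $u\mapsto F(y+\sum_j u_jh_j)$ is
$$\Big(\int_0^{t_0}v_k'(y_s)h_j(s)ds\Big)_{k,j}.$$
It is invertible at $y=y^*$, and hence for all $y$ in a uniform neighbourhood of $y^*$. This neighbourhood has positive $\mathbb W$-measure.

By the Cameron–Martin and Fubini theorems, for $\mathbb W$-almost every $y$, identity (21) holds at $y+\sum_j u_jh_j$ for Lebesgue-almost every $u$. Fix such a $y$ in the neighbourhood, for which the regularity property of $\Phi$ also holds. The perturbations do not change $y_0$ or $y_{t_0}$. So on a small ball about $u=0$, the maps
$$\varphi(u)=\Phi\Big(y+\sum_j u_jh_j\Big),\qquad\Psi(u)=F\Big(y+\sum_j u_jh_j\Big)$$
satisfy the hypotheses of Lemma 6. Hence $n\le N$, and so $\dim\mathcal V(\mathcal E)\le N$.

Finally, a finite-dimensional space of functions is closed under pointwise limits, and $\partial_x\dot V$ is continuous in $\vartheta$. If $\mathcal E$ were dense in $\Theta$, we would have $\mathcal V(\Theta)=\mathcal V(\mathcal E)$. So when $\dim\mathcal V(\Theta)>N$, the complement of $\mathcal E$ contains a nonempty open set. By the definition of $\mathcal E$, the stated lower limit is positive on that set. ∎
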